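\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}

\begin{document}

\title{Secant varieties of curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

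\begin{abstract}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field of any characteristic, embedded by a line bundle $L$ of degree at least $2g+2k+1+s$, and let $\Sigma_k$ be its variety of secant $k$-planes. We show that $\Sigma_k$ is projectively normal, is arithmetically Cohen--Macaulay, and has property $N_{k+2,s}$. We also show that its ideal is generated by the minors of a catalecticant matrix when $L$ is a product of two line bundles of large degree. Thus the conjectures of Sidman--Vermeire and Eisenbud--Koh--Stillman, proved in characteristic zero in \cite{ENP1,ENP2,AP}, hold in every characteristic. The proof describes the canonical module of $\Sigma_k$ by logarithmic forms. As a consequence, in characteristic $p$ the cone over $\Sigma_k$ is $F$-injective exactly when $C$ is ordinary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{} Let $C$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $\Bbbk$, embedded by the complete linear system of a line bundle $L$. Let $\Sigma_k$ be the closure of the union of the $k$-planes spanned by $k+1$ points of $C$. In characteristic $0$, the equations and singularities of $\Sigma_k$ are well understood. Sidman and Vermeire \cite[Conjecture 1.3]{SV} proposed an extension to $\Sigma_k$ of Green's theorem \cite{Gr} on the syzygies of $\Sigma_0=C$. After work on the case $k=1$ (see \cite{SV,U}), this was proved by Ein, Niu and Park \cite{ENP1,ENP2}, who also showed that $\Sigma_k$ has normal Du Bois singularities. Eisenbud, Koh and Stillman \cite{EKS} conjectured that the ideal of $\Sigma_k$ is determinantal when $\deg L$ is large. This was proved by Agostini and Park \cite[Theorem A]{AP}, who report a similar result obtained independently by Choe. See \cite{Pa} for a survey.

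These results are all in characteristic $0$, and their proofs use it. The main vanishing theorem of \cite{ENP1} is proved on a Cartesian power of $C$ and descended by splitting off a summand under the symmetric group. The proof of arithmetic Cohen--Macaulayness in \cite[Section 3]{ENP2} relies on the Du Bois property. Spreading out recovers the statements only for primes beyond an unspecified bound depending on $g$, $k$ and $\deg L$. To our knowledge, both statements were open in positive characteristic for $g\geq 2$ and $k\geq 1$. For $g=1$ see \cite{Fi}. For $g=0$ the rings in question are Hankel determinantal rings, which are understood in all characteristics \cite{CMSV,RS}, so \emph{we assume $g\geq 1$ throughout}.

We prove both statements over every algebraically closed field. Let $k,s\geq0$ and suppose $\deg L\geq 2g+2k+1+s$. Theorems \ref{syzygies} and \ref{CM} show that the homogeneous coordinate ring of $\Sigma_k$ is normal and Cohen--Macaulay of regularity $2k+2$, and has property $N_{k+2,s}$. For $s\geq1$, the last condition says that the ideal of $\Sigma_k$ is generated in degree $k+2$ and has linear syzygies for $s-1$ further steps. Theorem \ref{minors} shows that if $L=P\otimes Q$ with $\deg P,\deg Q\geq 2g+k+1$, and $P\not\simeq Q$ when both degrees equal $2g+k+1$, then this ideal is generated by the $(k+2)$-minors of the multiplication table of $H^0(P)$ and $H^0(Q)$. Finally, Theorem \ref{Frobenius} gives the counterpart in characteristic $p$ of the Du Bois property (cf. \cite{Sch}): the coordinate ring is $F$-injective if and only if $C$ is ordinary, and $F$-pure if and only if $C$ is an ordinary elliptic curve.

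As in \cite{ENP1}, we work on Bertram's secant bundles \cite{Be} and reduce the problem to a vanishing theorem on a symmetric power of $C$. We prove this vanishing by Mukai's inversion formula on the Jacobian, in the manner of Pareschi and Popa \cite{PP1,PP2}, which turns it into a dimension count for special divisors. The other ingredient is a filtration of the structure sheaf of the secant bundle whose graded pieces can be computed in any characteristic. It replaces both the use of formal functions and the use of Hodge theory.

\subsection{} The sections are arranged as follows. In Section \ref{symmetric}, we recall the tautological bundles on symmetric powers of $C$ and compute the cohomology that we need. In Section \ref{Jacobian}, we prove the vanishing theorem. In Section \ref{rank}, we construct the rank filtration and deduce the results on normality, syzygies and determinantal equations. In Section \ref{log}, we identify the canonical module with a space of logarithmic forms and prove the Cohen--Macaulay property. In Section \ref{Cartier}, we study the Cartier operator on these forms.

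\section{Line bundles on $C_n$}\label{symmetric}

In this section we collect some facts about symmetric powers. They are well known in characteristic $0$ (see \cite[Section 3]{ENP1}), and we include proofs where the usual argument averages over the symmetric group. We write $K$ for the canonical bundle of $C$. For a vector space or vector bundle $U$, we write $\Gamma^nU=(U^{\otimes n})^{\mathfrak{S}_n}$ for the divided power and $\Sym^nU=(U^{\otimes n})_{\mathfrak{S}_n}$ for the symmetric power.

\subsection{Tautological bundles}
Let $C_n=C^n/\mathfrak{S}_n$ be the smooth projective variety of effective divisors of degree $n$, so that $C_0$ is a point. Let $\mathcal{D}\subset C_n\times C$ be the universal divisor. For a line bundle $B$ on $C$, put
$$E_{n,B}:=\pr_{1*}(\pr_2^*B\vert_{\mathcal{D}}),\qquad N_{n,B}:=\det E_{n,B},\qquad T_{n,B}:=\mathrm{Nm}_{\mathcal{D}/C_n}(\pr_2^*B\vert_{\mathcal{D}}).$$
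The fiber of $E_{n,B}$ at $\xi$ is $H^0(B\vert_\xi)$, and $T_{n,B}$ is the descent of $B^{\boxtimes n}$. We have
\begin{equation}\label{basic}
N_{n,B\otimes B'}=N_{n,B}\otimes T_{n,B'},\qquad \Omega^1_{C_n}=E_{n,K},\qquad T_{n,\cO(x)}=\cO(x+C_{n-1})\quad (x\in C),
\end{equation}
and the last line bundle is ample. Let $\sigma:C_m\times C_j\rightarrow C_{m+j}$ be the addition map, which is finite and flat. Let $D\subset C_m\times C_j$ be the divisor of pairs with a common point. The restriction of $\cO(D)$ to $\{\xi\}\times C_j$ is $T_{j,\cO(\xi)}$, and symmetrically. The exact sequence $0\rightarrow B(-\xi)\vert_\zeta\rightarrow B\vert_{\xi+\zeta}\rightarrow B\vert_\xi\rightarrow0$ gives
\begin{equation}\label{addition}
\sigma^*N_{m+j,B}=(N_{m,B}\boxtimes N_{j,B})(-D),\qquad \sigma^*T_{m+j,B}=T_{m,B}\boxtimes T_{j,B}.
\end{equation}
In particular, restriction to $x+C_{n-1}$ gives exact sequences
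\begin{align}
&0\rightarrow T_{n,B}\rightarrow T_{n,B(x)}\rightarrow T_{n-1,B(x)}\rightarrow0,\label{T sequence}\\
&0\rightarrow N_{n,B}\rightarrow N_{n,B(x)}\rightarrow N_{n-1,B}\rightarrow0.\label{N sequence}
\end{align}

\begin{lemma}\label{cohomology} Let $B$ be a line bundle on $C$.
\begin{enumerate}[(a)]
\item $H^0(T_{n,B})=\Gamma^nH^0(B)$ and $H^0(N_{n,B})=\wedge^nH^0(B)$.
\item $H^i(T_{n,B})=0$ for $i>h^1(B)$.
\item If $h^1(B)=0$, then $H^i(N_{n,B})=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The first formula holds because $C_n=C^n/\mathfrak{S}_n$. Pullback to $C^n$ embeds $H^0(N_{n,B})$ in $H^0(B)^{\otimes n}$. Its composite with the natural map $\wedge^nH^0(B)\rightarrow H^0(N_{n,B})$ is antisymmetrization, which is injective. On the other hand, $h^0(N_{n,B})\leq\binom{h^0(B)}{n}$. This is clear if $h^0(B)=0$, and it follows by induction on $h^0(B)$ from (\ref{N sequence}) applied to $B(-x)$ with $x$ general.

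(b), (c) Suppose $h^1(B)=0$. Then $h^0(B(x))=h^0(B)+1$, so by (a) and a dimension count, (\ref{T sequence}) and (\ref{N sequence}) are exact on global sections. By induction on $n$, the maps $H^i(T_{n,B})\rightarrow H^i(T_{n,B(x)})$ and $H^i(N_{n,B})\rightarrow H^i(N_{n,B(x)})$ are injective for $i>0$. Iterating and applying Serre vanishing, we see that these groups are zero. If $h^1(B)>0$, choose $x$ with $h^1(B(x))=h^1(B)-1$. Then (b) follows from (\ref{T sequence}) by induction on $h^1(B)$.
\end{proof}

Suppose $\deg L\geq 2g+m-1$, so that $H^1(L(-\xi))=0$ for all $\xi\in C_m$. The \emph{kernel bundle} $M_{m,L}$, with fibers $H^0(L(-\xi))$, is defined by the exact sequence
$$0\rightarrow M_{m,L}\rightarrow H^0(L)\otimes\cO_{C_m}\rightarrow E_{m,L}\rightarrow0.$$
The following description of its powers is used in characteristic $0$ in \cite{CKP,NP}.

\begin{cor}\label{two factors} Suppose $\deg L\geq 2g+m-1$. For any line bundle $G$ on $C_m$,
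\begin{align*}
H^i(C_m,G\otimes\wedge^jM_{m,L})&=H^i(C_m\times C_j,(G\boxtimes N_{j,L})(-D)),\\
H^i(C_m,G\otimes\Gamma^jM_{m,L})&=H^i(C_m\times C_j,(G\boxtimes T_{j,L})(-D)).
\end{align*}
\end{cor}
\begin{proof}
The restriction of $(\cO\boxtimes N_{j,L})(-D)$ to $\{\xi\}\times C_j$ is $N_{j,L(-\xi)}$. By Lemma \ref{cohomology} and base change, its higher direct images on $C_m$ vanish, and its direct image is the subbundle of $\wedge^jH^0(L)\otimes\cO$ with fibers $\wedge^jH^0(L(-\xi))$. This subbundle is $\wedge^jM_{m,L}$. The second formula is proved in the same way.
\end{proof}

\subsection{The trace map}
For $j\geq1$, pullback to $C_{j-1}\times C$ followed by the K\"unneth projection defines
$$\tau_j:H^1(C_j,T_{j,K})\rightarrow H^0(C_{j-1},T_{j-1,K})\otimes H^1(C,K)=H^0(C_{j-1},T_{j-1,K}).$$

\begin{lemma}\label{trace} The map $\tau_j$ is an isomorphism.
\end{lemma}
\begin{proof}
Consider (\ref{T sequence}) for $B=K$. Since $H^0(K(x))=H^0(K)$ and $H^1(K(x))=0$, Lemma \ref{cohomology} shows that the connecting map is a surjection
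$$\partial:H^0(T_{j-1,K})=H^0(T_{j-1,K(x)})\rightarrow H^1(T_{j,K}).$$
Let $\zeta\in C_{j-1}$ be a divisor not containing $x$. On the curve $\zeta+C$, the sequence restricts to $0\rightarrow K\rightarrow K(x)\rightarrow K(x)\vert_x\rightarrow0$ tensored with the fiber of $T_{j-1,K}$ at $\zeta$. The connecting map of this sequence is an isomorphism. Thus $(\tau_j\partial\phi)(\zeta)=0$ if and only if $\phi(\zeta)=0$. So $\tau_j\partial$ is an injective, hence bijective, endomorphism of $H^0(T_{j-1,K})$. As $\partial$ is surjective, $\tau_j$ is bijective.
\end{proof}

\section{Vanishing via the Jacobian}\label{Jacobian}

\subsection{Fourier inversion}
The next proposition controls the twist by $N_{n,L}$ through the twists by the simpler line bundles $T_{n,\beta}$. Part (a) is an instance of the easy direction of the generic vanishing criterion of \cite{PP2}. Part (b) is an instance of the multiplication lemma of Kempf \cite{Ke} and Pareschi--Popa \cite{PP1}. We give a proof, as it is short and makes clear that the characteristic plays no role.

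\begin{prop}\label{Fourier}
Let $f:Y\rightarrow C_n$ be a morphism from a projective variety, $\cF$ a line bundle on $Y$, and $L$ a line bundle on $C$. Put $b=\deg L-g+1-n$ and
$$W^i:=\{\beta\in\Pic^b(C):H^i(Y,\cF\otimes f^*T_{n,\beta})\neq0\}.$$
\begin{enumerate}[(a)]
\item If $c\geq0$ and $\codim W^i\geq i-c$ for all $i\geq1$, then $H^i(Y,\cF\otimes f^*N_{n,L})=0$ for $i>c$.
\item If $W^i=\emptyset$ for all $i\geq1$ and $U\subset\Pic^b(C)$ is dense, then $H^0(Y,\cF\otimes f^*N_{n,L})$ is spanned by the images of $H^0(Y,\cF\otimes f^*T_{n,\beta})\otimes H^0(C_n,N_{n,L\otimes\beta^{-1}})$ for $\beta\in U$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J=\Pic^{g-1}(C)$, with some choice of origin. Let $\Theta$ be the theta line bundle on $J$, that is, the inverse of the determinant of cohomology. Since $\Theta$ is a principal polarization, $\alpha\mapsto P_\alpha:=t_\alpha^*\Theta\otimes\Theta^{-1}$ identifies $\hat{J}:=\Pic^0(C)$ with the dual abelian variety. Fix $x\in C$, put $L_0=L(-bx)$, and define $w:C_n\rightarrow J$ by $w(\xi)=L_0(-\xi)$. The sequence $0\rightarrow L_0(-\xi)\rightarrow L_0\rightarrow L_0\vert_\xi\rightarrow0$, and the same sequence for $L_0\otimes\alpha$, give
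$$w^*\Theta\simeq N_{n,L_0},\qquad w^*P_\alpha\simeq N_{n,L_0\otimes\alpha}\otimes N_{n,L_0}^{-1}=T_{n,\alpha}.$$

Let $\mathcal{P}$ be the Poincar\'e bundle on $J\times\hat{J}$. Each $\Theta\otimes P_\alpha^{-1}$ has one section and no higher cohomology, so $\hat{\Theta}:=R\pr_{2*}(\pr_1^*\Theta\otimes\mathcal{P}^{-1})$ is a line bundle. By \cite[Theorem 2.2]{Mu}, which holds in all characteristics, $R\pr_{1*}(\mathcal{P}\otimes\pr_2^*-)$ is an equivalence of derived categories. Hence the counit of its adjunction is an isomorphism. That is, the evaluation map $\mathcal{P}\otimes\pr_2^*\hat{\Theta}\rightarrow\pr_1^*\Theta$ and the trace $H^g(\hat{J},\cO)\simeq\Bbbk$ induce an isomorphism
\begin{equation}\label{inversion}
R\pr_{1*}(\mathcal{P}\otimes\pr_2^*\hat{\Theta})[g]\xrightarrow{\sim}\Theta.
\end{equation}
Put $\mathcal{G}=\cF\otimes f^*T_{n,\cO(bx)}$ and $\mathcal{K}=R\pr_{2*}(\pr_1^*\mathcal{G}\otimes(wf\times1)^*\mathcal{P})$. The derived fiber of $\mathcal{K}$ at $\alpha\in\hat{J}$ is $R\Gamma(Y,\cF\otimes f^*T_{n,\beta})$ with $\beta=\alpha(bx)$. Pull (\ref{inversion}) back to $Y$ and tensor with $\mathcal{G}$. Base change and the projection formula give
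\begin{equation}\label{Parseval}
H^{i+g}(\hat{J},\mathcal{K}\otimes\hat{\Theta})\xrightarrow{\sim}H^i(Y,\cF\otimes f^*N_{n,L}).
\end{equation}

(a) The sheaf $\mathcal{H}^i(\mathcal{K})$ is supported in a translate of $W^i$, which has dimension at most $g+c-i$ for all $i\geq0$. So $H^q(\mathcal{H}^i(\mathcal{K})\otimes\hat{\Theta})=0$ for $q+i>g+c$, and the claim follows from (\ref{Parseval}).

(b) Here $\mathcal{K}$ is a vector bundle. Evaluation gives a map $\mu:\mathcal{K}\otimes\hat{\Theta}\rightarrow H^0(\cF\otimes f^*N_{n,L})\otimes\cO_{\hat{J}}$. Its fiber at $\alpha$ is multiplication by a section of $w^*(\Theta\otimes P_\alpha^{-1})=N_{n,L\otimes\beta^{-1}}$, and (\ref{Parseval}) for $i=0$ is the map $H^g(\mu)$. If a linear functional $\phi$ kills the images of the fibers of $\mu$ over a dense set, then $\phi\circ\mu=0$. Hence $\phi\circ H^g(\mu)=0$, and so $\phi=0$.
\end{proof}

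\subsection{Exterior powers of the kernel bundle}
For $B=\cO_C$ in characteristic $0$, the following is the vanishing on which \cite{ENP1} is based. Dimension counts of a similar kind, for secant loci in $C_n$, appear in \cite{NP}.

\begin{thm}\label{vanishing}
Let $m\geq1$ and $j\geq0$. Suppose $\deg L\geq2g+m-1$ and $H^0(B)\neq0$. Then
$$H^i(C_m,N_{m,L}\otimes N_{m,B}\otimes\wedge^jM_{m,L})=0\quad\text{for }i>\max(0,\;j+2m+2g-2-\deg L).$$
\end{thm}
\begin{proof}
By Corollary \ref{two factors} and (\ref{addition}), this group is $H^i(C_m\times C_j,\cF\otimes\sigma^*N_{m+j,L})$ with $\cF=N_{m,B}\boxtimes\cO$. We apply Proposition \ref{Fourier}(a) to $f=\sigma$. Here $b=\deg L-g+1-m-j$, and
$$\cF\otimes\sigma^*T_{m+j,\beta}=N_{m,B\otimes\beta}\boxtimes T_{j,\beta}.$$
If $h^1(\beta)=0$, then also $h^1(B\otimes\beta)=0$, and this line bundle has no higher cohomology by Lemma \ref{cohomology}. For any $\beta$, it has no cohomology above degree $m+h^1(\beta)$. So for $i\geq1$,
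$$W^i\subset\{\beta:h^0(K\otimes\beta^{-1})\geq e\},\qquad e:=\max(1,i-m).$$
The map $C_{2g-2-b}\rightarrow\Pic^b(C)$, $\eta\mapsto K(-\eta)$, has fibers of dimension at least $e-1$ over this locus. Therefore either $W^i$ is empty, or
$$\codim W^i\geq g-(2g-2-b)+(e-1)\geq i-(j+2m+2g-2-\deg L).$$
The theorem follows.
\end{proof}

From now on $V=H^0(L)$ and $S=\Sym V$. For $m\geq0$, define the graded $S$-module
$$\bH_{m,B}:=\bigoplus_{\ell\geq m}H^0(C_m,N_{m,L}\otimes N_{m,B}\otimes\Sym^{\ell-m}E_{m,L}),$$
with the $\ell$-th summand in degree $\ell$. Thus $\bH_{0,B}=\Bbbk$. We compute its syzygies by the geometric technique of Kempf and Weyman \cite[Chapter 5]{W}.

\begin{cor}\label{linear}
Suppose $\deg L\geq2g+2m-1+s$ with $s\geq0$, and $H^0(B)\neq0$. Then the bundles $N_{m,L}\otimes N_{m,B}\otimes\Sym^\ell E_{m,L}$ have no higher cohomology, and
$$\Tor_i^S(\bH_{m,B},\Bbbk)_{i+q}=0\quad\text{for }i\leq s\text{ and }q>m.$$
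In particular, $\bH_{m,B}$ is generated in degree $m$.
\end{cor}
\begin{proof}
The case $m=0$ is clear. Let $m\geq1$, and write $G=N_{m,L}\otimes N_{m,B}$, $M=M_{m,L}$ and $E=E_{m,L}$. Theorem \ref{vanishing} gives $H^i(G\otimes\wedge^jM)=0$ for $i\geq\max(1,j-s)$. The Koszul complexes
\begin{gather}
\cdots\rightarrow\wedge^2M\otimes\Sym^{\ell-2}V\rightarrow M\otimes\Sym^{\ell-1}V\rightarrow\Sym^\ell V\otimes\cO\rightarrow\Sym^\ell E\rightarrow0,\label{left Koszul}\\
0\rightarrow\wedge^\ell M\rightarrow\wedge^\ell V\otimes\cO\rightarrow\wedge^{\ell-1}V\otimes E\rightarrow\cdots\rightarrow\Sym^\ell E\rightarrow0\label{right Koszul}
\end{gather}
are exact in every characteristic. Since $H^{i+j}(G\otimes\wedge^jM)=0$ for $i\geq1$, the first claim follows from (\ref{left Koszul}). Hence (\ref{right Koszul}), tensored with $G$, is an acyclic resolution of $G\otimes\wedge^\ell M$. Its global sections form the degree $\ell+m$ part of the Koszul complex of $\bH_{m,B}$. So
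$$\Tor_i^S(\bH_{m,B},\Bbbk)_{i+m+t}=H^t(G\otimes\wedge^{i+t}M),$$
which vanishes for $t\geq1$ and $i\leq s$.
\end{proof}

\section{The rank filtration on the secant bundle}\label{rank}

In this section we relate the modules $\bH_{m,\cO}$ to the ideals of secant varieties. We assume $\deg L\geq2g+1$.

\subsection{Construction of the filtration}
Let $X_n:=\Spec_{C_n}\Sym E_{n,L}$, the affine version of the secant bundle of \cite{Be}. Its points are pairs $(\xi,\lambda)$ with $\xi\in C_n$ and $\lambda\in H^0(L\vert_\xi)^*$. Scaling $\lambda$ gives a grading on the sheaves and modules below, and we use the same symbol for a sheaf on $C_n$ and its pullback to $X_n$. Put
$$I_n:=\ker(S\rightarrow H^0(X_n,\cO)),\qquad R_n:=S/I_n,\qquad I_{-1}:=S.$$
Thus $R_0=\Bbbk$, and \emph{$R_{k+1}$ is the homogeneous coordinate ring of $\Sigma_k$}.

A point $(\xi,\lambda)$ defines a pairing
$$h_\lambda:H^0(\cO_\xi)\times H^0(L\vert_\xi)\rightarrow\Bbbk,\qquad(u,v)\mapsto\lambda(uv).$$
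Its left kernel is the ideal of the smallest subdivisor $\xi_\lambda\leq\xi$ through which $\lambda$ factors. We call $\deg\xi_\lambda=\mathrm{rank}\,h_\lambda$ the \emph{rank} of $(\xi,\lambda)$. Let $Z_n\subset X_n$ be the divisor $\det h_\lambda=0$, with $Z_0=\emptyset$. Then
\begin{equation}\label{ideal of Z}
\cO(-Z_n)\simeq N_{n,L}\otimes N_{n,\cO},\quad\text{generated in degree }n,
\end{equation}
so that $H^0(X_n,\cO(-Z_n))=\bH_{n,\cO}$. Over a reduced divisor $\xi$, the function $\det h_\lambda$ is the product of the $n$ coordinates of $\lambda$. Moreover $Z_n$ contains no fiber of $X_n\rightarrow C_n$, since each $\xi$ has finitely many subdivisors. So every component of $Z_n$ dominates $C_n$, and $Z_n$ is reduced.

\begin{definition}
For $-1\leq i\leq n$, let $\cI_i\subset\cO_{X_n}$ be the radical ideal of the locus of points of rank at most $i$. The rank filtration is
$$\cO_{X_n}=\cI_{-1}\supset\cI_0\supset\cdots\supset\cI_{n-1}=\cO(-Z_n)\supset\cI_n=0.$$
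\end{definition}

For $0\leq i\leq n$, the locus of rank at most $i$ is the image of
$$\nu_i:X_i\times C_{n-i}\rightarrow X_n,\qquad((\xi,\lambda),\zeta)\mapsto(\xi+\zeta,\lambda).$$
This map preserves the rank. It is finite, because it is the inclusion of a subbundle of $\sigma^*X_n$ followed by the projection $\sigma^*X_n\rightarrow X_n$.

\begin{lemma}\label{graded pieces}
For $0\leq i\leq n$, pullback along $\nu_i$ induces an isomorphism
$$\cI_{i-1}/\cI_i\xrightarrow{\sim}\nu_{i*}(\cO(-Z_i)\boxtimes\cO_{C_{n-i}}).$$
In particular, $\cI_i$ vanishes in degrees $\leq i$.
\end{lemma}
\begin{proof}
The kernel of $\cO_{X_n}\rightarrow\nu_{i*}\cO$ is $\cI_i$, and sections of $\cI_{i-1}$ pull back to functions vanishing on the reduced divisor $Z_i\times C_{n-i}$. So the map is well defined and injective. The $i\times i$ minors of $h_\lambda$ lie in $\cI_{i-1}$, and we show that they generate the target. This is local on $C_n$.

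Given $\xi\in C_n$, trivialize $L$ near $\xi$, and choose a function $t$ near $\xi$ which generates the algebra $\cO_\xi$. Over a neighborhood of $\xi$ in $C_n$ we then have $E_{n,L}=E_{n,\cO}=\cO[t]/(F)$, with $F$ monic of degree $n$. Over this neighborhood, $C_i\times C_{n-i}$ is the scheme of monic factors $F_1$ of $F$ of degree $i$. So $\sigma_*\cO$ is generated as an algebra by the coefficients of $F_1$, and is spanned as a module by the Schur polynomials in the roots of $F_1$. Since $\sigma^*E_{n,L}\rightarrow E_{i,L}\boxtimes\cO$ is surjective, these Schur polynomials also span $\nu_{i*}\cO$ over $\cO_{X_n}$.

For $0\leq a_1<\cdots<a_i$, the bialternant formula gives
$$t^{a_1}\wedge\cdots\wedge t^{a_i}=s_a\cdot(1\wedge t\wedge\cdots\wedge t^{i-1})\quad\text{in }\det(\cO[t]/(F_1)),$$
where $s_a$ runs over all Schur polynomials. Thus the minor of $h_\lambda$ with rows $1,t,\dots,t^{i-1}$ and columns $t^{a_1},\dots,t^{a_i}$ pulls back to $s_a$ times the equation of $Z_i$. This proves surjectivity. The last claim follows from (\ref{ideal of Z}).
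\end{proof}

The next lemma takes the place of the theorem of Danila \cite{Da} used in \cite{ENP1}.

\begin{lemma}\label{large n}
If $n>\deg L$, then $S\rightarrow H^0(X_n,\cO)$ is an isomorphism.
\end{lemma}
\begin{proof}
There is an exact sequence of vector bundles $0\rightarrow V\otimes\cO\rightarrow E_{n,L}\rightarrow\mathcal{Q}\rightarrow0$, where $\mathcal{Q}=R^1\pr_{1*}(\pr_2^*L(-\mathcal{D}))$. Since $n>g$, every $\xi\in C_n$ moves in a pencil. Over such a pencil $\cO(\mathcal{D})=\cO(1)\boxtimes\cO(\xi)$, so $\mathcal{Q}$ restricts to a sum of copies of $\cO(-1)$. Hence $H^0(\Sym^j\mathcal{Q})=0$ for $j\geq1$. The quotient of $\Sym^\ell E_{n,L}$ by $\Sym^\ell V\otimes\cO$ is filtered by the bundles $\Sym^{\ell-j}V\otimes\Sym^j\mathcal{Q}$ with $j\geq1$, so it has no sections.
\end{proof}

\begin{prop}\label{lowest degree}
For every $i\geq0$, the ideal $I_i$ vanishes in degrees $\leq i$. Restriction to $X_i$ gives an injection $I_{i-1}/I_i\hookrightarrow\bH_{i,\cO}$, which in degree $i$ is an isomorphism
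$$(I_{i-1})_i\xrightarrow{\sim}H^0(C_i,N_{i,L}\otimes N_{i,\cO}).$$
\end{prop}
\begin{proof}
Take $n>\max(i,\deg L)$. By Lemma \ref{large n}, $I_i=H^0(X_n,\cI_i)$ and $I_{i-1}=H^0(X_n,\cI_{i-1})$. By Lemma \ref{graded pieces}, $H^0(\cI_{i-1}/\cI_i)=\bH_{i,\cO}$, and $\cI_i$ has no cohomology in degrees $\leq i$ of the grading. All the claims follow from the long exact sequence.
\end{proof}

\subsection{Normality and syzygies}

\begin{thm}\label{syzygies}
Let $\Bbbk$ have arbitrary characteristic. Let $k,s\geq0$, put $m=k+1$, and suppose $\deg L\geq2g+2k+1+s$. Then $R_m=H^0(X_m,\cO)$, and this ring is normal. There is an exact sequence
\begin{equation}\label{induction sequence}
0\rightarrow\bH_{m,\cO}\rightarrow R_m\rightarrow R_{m-1}\rightarrow0.
\end{equation}
Moreover, $\Sigma_k$ lies on no hypersurface of degree $k+1$, and it has property $N_{k+2,s}$:
$$\Tor_i^S(R_m,\Bbbk)_{i+q}=0\quad\text{for }i\leq s\text{ and }q\geq k+2.$$
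\end{thm}
\begin{proof}
Let $0\leq j\leq m$. By Corollary \ref{linear}, $\bH_{j,\cO}$ is generated in degree $j$. So Proposition \ref{lowest degree} gives $I_{j-1}/I_j=\bH_{j,\cO}$, which proves (\ref{induction sequence}). Thus $R_m$ is filtered by $\bH_{0,\cO},\dots,\bH_{m,\cO}$, and the vanishing of $\Tor$ follows from Corollary \ref{linear}. The claim about hypersurfaces is part of Proposition \ref{lowest degree}.

On $X_m$, Lemma \ref{graded pieces} embeds $H^0(\cI_{j-1})/H^0(\cI_j)$ in $\bH_{j,\cO}$, and we have just seen that $I_{j-1}$ maps onto $\bH_{j,\cO}$. By descending induction on $j$, the map $I_{j-1}\rightarrow H^0(X_m,\cI_{j-1})$ is surjective. For $j=0$ we get $R_m=H^0(X_m,\cO)$, which is normal because $X_m$ is smooth and connected.
\end{proof}

Under the same hypotheses, $V\rightarrow H^0(L\vert_\eta)$ is surjective for $\deg\eta\leq2m$. So $X_m$ is closed in $C_m\times\Spec S$, and $\rho:X_m\rightarrow\Spec R_m$ is proper. If $(\xi,\lambda)$ and $(\xi',\lambda')$ have the same image under $\rho$, then $\lambda$ and $\lambda'$ agree as functionals on $H^0(L\vert_{\xi+\xi'})$, and so $\xi_\lambda=\xi'_{\lambda'}$. Hence $\rho^{-1}(\Spec R_{m-1})=Z_m$ as sets, and $\rho$ is injective off $Z_m$. Since $\rho_*\cO=\cO$, we obtain
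\begin{equation}\label{open part}
\rho:X_m\setminus Z_m\xrightarrow{\sim}\Spec R_m\setminus\Spec R_{m-1},\qquad\dim R_m=2m.
\end{equation}

\subsection{Determinantal equations}
As in \cite{AP}, we reduce the conjecture of Eisenbud, Koh and Stillman to a multiplication map on $C_{k+2}$.

\begin{thm}\label{minors}
Let $\Bbbk$ have arbitrary characteristic. Let $L=P\otimes Q$ with $\deg P,\deg Q\geq2g+k+1$, and assume $P\not\simeq Q$ if both degrees equal $2g+k+1$. Then the ideal of $\Sigma_k$ is generated by the $(k+2)\times(k+2)$ minors of the matrix of linear forms given by $H^0(P)\otimes H^0(Q)\rightarrow H^0(L)$.
\end{thm}
\begin{proof}
Put $n=k+2$, and assume $\deg P\geq\deg Q$. By Theorem \ref{syzygies} with $s=1$, the ideal $I_{n-1}$ is generated in degree $n$. By Proposition \ref{lowest degree} and (\ref{basic}), its degree $n$ part is $H^0(N_{n,P}\otimes N_{n,Q})$. A trivialization of $P$ along $\xi$ identifies $h_\lambda$ with the pairing of $H^0(P\vert_\xi)$ and $H^0(Q\vert_\xi)$ defined by $\lambda$. So the minor $\det(u_av_b)$ corresponds to the product of $u_1\wedge\cdots\wedge u_n$ and $v_1\wedge\cdots\wedge v_n$. We must therefore show that
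$$\wedge^nH^0(P)\otimes H^0(N_{n,Q})\rightarrow H^0(N_{n,P}\otimes N_{n,Q})$$
is surjective. Applying (\ref{right Koszul}) to the dual of the sequence defining $M_{n,P}$, and dualizing, gives an exact complex
$$0\rightarrow\Gamma^nM_{n,P}\rightarrow\cdots\rightarrow M_{n,P}\otimes\wedge^{n-1}H^0(P)\rightarrow\wedge^nH^0(P)\otimes\cO\rightarrow N_{n,P}\rightarrow0.$$
So it suffices to show that $H^i(C_n,N_{n,Q}\otimes\Gamma^iM_{n,P})=0$ for $1\leq i\leq n$.

Using Corollary \ref{two factors} for both projections of $C_n\times C_i$, this group equals $H^i(C_i,T_{i,P}\otimes\wedge^nM_{i,Q})$. Put
$$t:=\mathrm{rank}\,M_{i,Q}-n=\deg Q-g+1-i-n.$$
If $t<0$ there is nothing to prove. If $t\geq0$, then since $\det M_{i,Q}=N_{i,Q}^{-1}$, the Serre dual of our group is
$$H^0(C_i,N_{i,K\otimes P^{-1}}\otimes N_{i,Q}\otimes\wedge^tM_{i,Q}).$$
It is enough to show that this bundle has no sections on the curve $\zeta+C$ for general $\zeta\in C_{i-1}$. Its restriction to that curve is $G(-2\zeta)\otimes\wedge^tM_{1,Q(-\zeta)}$, where $G=K\otimes Q\otimes P^{-1}$.

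We finish as in Green's vanishing theorem \cite{Gr}. Choose general points $x_1,\dots,x_r$, where $r=h^0(Q(-\zeta))$. Evaluation at these points embeds $M_{1,Q(-\zeta)}$ in $\bigoplus_a\cO(-x_a)$. So the restricted bundle embeds in a sum of line bundles $G(-\eta)$, with $\eta$ a general effective divisor of degree $i-1+t$. These have no sections if
$$h^0(G)\leq i-1+t=\deg Q-g-n.$$
The right side is at least $g-1$. As $\deg G\leq2g-2$, we have $h^0(G)\leq g-1$ unless $P\simeq Q$. In that case $h^0(G)=g$, and the right side is at least $g$ by hypothesis.
\end{proof}

\section{Logarithmic forms and the canonical module}\label{log}

In this section and the next, $m=k+1$ and $\deg L\geq2g+2k+1$.

\subsection{Forms with poles along $Z_m$}
The canonical bundle of $X_n$ is $N_{n,K}\otimes N_{n,L}$, generated in degree $n$. So by (\ref{ideal of Z}), the sheaf of top forms with logarithmic poles along $Z_n$ is
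$$\omega_{X_n}(Z_n)=T_{n,K},\quad\text{generated in degree }0.$$
Put $\Omega_n:=H^0(X_n,\omega_{X_n}(Z_n))$. It is a torsion-free graded $R_n$-module. On $X_m$, put $\cT_i:=\cI_i\otimes T_{m,K}$. By Lemma \ref{graded pieces} and (\ref{addition}),
$$\cT_{i-1}/\cT_i=\nu_{i*}(\omega_{X_i}\boxtimes T_{m-i,K}),\qquad0\leq i\leq m.$$
By Corollary \ref{linear} with $B=K$, the sheaf $\omega_{X_i}$ has global sections $\bH_{i,K}$ and no higher cohomology. Therefore
\begin{equation}\label{pieces}
H^t(X_m,\cT_{i-1}/\cT_i)=\bH_{i,K}\otimes H^t(C_{m-i},T_{m-i,K}).
\end{equation}
In characteristic $0$, a sheaf version of part (a) below is known; see \cite{ENP1,CKP} and \cite[Section 3]{Pa}.

\begin{prop}\label{log cohomology}\leavevmode
\begin{enumerate}[(a)]
\item $H^t(X_m,\omega_{X_m}(Z_m))=0$ for $t\geq2$, and $H^1(X_m,\omega_{X_m}(Z_m))\simeq\Omega_{m-1}$ as graded $S$-modules.
\item The filtration of $\Omega_m$ by the submodules $H^0(\cT_i)$ has graded pieces
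$$H^0(\cT_{i-1})/H^0(\cT_i)=\bH_{i,K}\otimes\Gamma^{m-i}H^0(K),\qquad0\leq i\leq m.$$
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{pieces}) and Lemma \ref{cohomology}(b), $H^t(\cT_i)=0$ for $t\geq2$ and all $i$. Let $\cT_i'=\cI_i\otimes T_{m-1,K}$ be the corresponding sheaves on $X_{m-1}$. Pullback along $\nu_{m-1}:X_{m-1}\times C\rightarrow X_m$ sends $\cT_i$ into $\cT_i'\boxtimes K$. Composing with the K\"unneth projection, we get graded $S$-linear maps $\tau:H^1(\cT_i)\rightarrow H^0(\cT_i')$. The two maps from $X_i\times C_{m-1-i}\times C$ to $X_m$, through $X_{m-1}\times C$ and through $X_i\times C_{m-i}$, coincide. So for $0\leq i\leq m-1$ there is a commutative diagram with exact rows
$$\begin{tikzcd}[column sep=small]
& H^1(\cT_i)\arrow[r]\arrow[d,"\tau"] & H^1(\cT_{i-1})\arrow[r]\arrow[d,"\tau"] & \bH_{i,K}\otimes H^1(T_{m-i,K})\arrow[r]\arrow[d,"1\otimes\tau_{m-i}"] & 0\\
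0\arrow[r] & H^0(\cT_i')\arrow[r] & H^0(\cT_{i-1}')\arrow[r] & \bH_{i,K}\otimes H^0(T_{m-1-i,K}). &
\end{tikzcd}$$
The right vertical arrow is an isomorphism by Lemma \ref{trace}. For $i=m-1$ the left column is zero, since $\cT_{m-1}=\omega_{X_m}$ and $\cT_{m-1}'=0$. By the snake lemma and descending induction on $i$, all the maps $\tau$ are isomorphisms. This proves (a). The diagram now shows that $H^1(\cT_i)\rightarrow H^1(\cT_{i-1})$ is injective. Hence $H^0(\cT_{i-1})\rightarrow H^0(\cT_{i-1}/\cT_i)$ is surjective, which proves (b).
\end{proof}

\subsection{The Cohen--Macaulay property}
Following \cite{ENP1,ENP2}, we dualize the sequence (\ref{induction sequence}).

\begin{thm}\label{CM}
Let $\Bbbk$ have arbitrary characteristic, and suppose $\deg L\geq2g+2k+1$. Then the homogeneous coordinate ring $R_m$ of $\Sigma_k$ is Cohen--Macaulay, with graded canonical module $\Omega_m$. Its regularity is $2k+2$, and $\dim(\Omega_m)_0=\binom{g+k}{k+1}$.
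\end{thm}
\begin{proof}
We use induction on $m$, starting from $R_0=\Omega_0=\Bbbk$. Put $c=\dim V-2m$, and write $\Ext^t(-)$ for $\Ext_S^t(-,\omega_S)$. By induction, $\Ext^t(R_{m-1})$ is $\Omega_{m-1}$ for $t=c+2$ and zero otherwise. By Corollary \ref{linear}, $R\Gamma(X_m,\cO(-Z_m))=\bH_{m,\cO}$. So Grothendieck duality for the proper $\mathbf{G}_m$-equivariant map $X_m\rightarrow\Spec S$ gives graded isomorphisms
$$\Ext^{c+t}(\bH_{m,\cO})=H^t(X_m,\omega_{X_m}(Z_m)).$$
Now apply $\Ext$ to (\ref{induction sequence}) and use Proposition \ref{log cohomology}(a). We find that $\Ext^c(R_m)=\Omega_m$, that $\Ext^t(R_m)=0$ for $t>c+2$, and that there is an exact sequence of graded modules
$$0\rightarrow\Ext^{c+1}(R_m)\rightarrow\Omega_{m-1}\xrightarrow{\partial}\Omega_{m-1}\rightarrow\Ext^{c+2}(R_m)\rightarrow0.$$

The localization of $R_m$ at the prime $\mathfrak{p}=I_{m-1}$ is normal of dimension $2$, by Theorem \ref{syzygies} and (\ref{open part}). It is therefore Cohen--Macaulay, and $\Ext^{c+1}(R_m)_{\mathfrak{p}}=0$. But $\Omega_{m-1}$ is torsion-free over $S/\mathfrak{p}$, so its submodule $\Ext^{c+1}(R_m)$ is zero. Then $\partial$ is an injective endomorphism of each finite-dimensional graded piece of $\Omega_{m-1}$. Hence $\partial$ is bijective and $\Ext^{c+2}(R_m)=0$. Thus $R_m$ is Cohen--Macaulay with canonical module $\Omega_m$.

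Finally, $\Omega_m$ vanishes in negative degrees, and $(\Omega_m)_0=\Gamma^mH^0(K)$ is nonzero of dimension $\binom{g+k}{k+1}$. So the regularity of $R_m$ equals $\dim R_m=2k+2$.
\end{proof}

\section{The Cartier operator}\label{Cartier}

In this section $\Bbbk$ has characteristic $p>0$. We write $\kappa$ for the Cartier operator on rational top forms of a variety \cite[Section 1.3]{BK}. It is additive and satisfies $\kappa(f^p\omega)=f\kappa(\omega)$. The curve $C$ is \emph{ordinary} if $\kappa$ is bijective on $H^0(K)$.

A ring is \emph{$F$-injective} if Frobenius acts injectively on the local cohomology of its local rings. By local duality, a normal Cohen--Macaulay affine variety is $F$-injective if and only if $\kappa$ is surjective on its canonical module, viewed as the module of top forms on the smooth locus. It is \emph{$F$-pure} if it admits a Frobenius splitting. For Gorenstein rings the two conditions are equivalent \cite{Fe}. By Theorem \ref{CM}, $\Omega_m$ is reflexive. So by (\ref{open part}), it is the module of all top forms on the smooth locus of $\Spec R_m$.

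\subsection{Regular forms on the secant bundle}

\begin{lemma}\label{regular forms}
If $C$ is ordinary, then $\kappa$ is surjective on $\bH_{i,K}=H^0(X_i,\omega_{X_i})$ for $0\leq i\leq m$.
\end{lemma}
\begin{proof}
The case $i=0$ is clear, so let $i\geq1$. The image of $\kappa$ is an $S$-submodule. By Corollary \ref{linear}, it suffices to show that it contains the degree $i$ part $H^0(C_i,N_{i,K}\otimes N_{i,L})$.

We apply Proposition \ref{Fourier}(b) with $Y=C_i$ and $\cF=N_{i,K}$. Here $b=\deg L-g+1-i\geq g$. So the bundles $N_{i,K\otimes\beta}$ have no higher cohomology, and the classes of reduced effective divisors $\eta$ are dense in $\Pic^b(C)$. We conclude that the degree $i$ part is spanned by the forms
$$\psi\wedge dv_1\wedge\cdots\wedge dv_i,\qquad\psi\in\wedge^iH^0(K(\eta)),\quad v_1,\dots,v_i\in H^0(L(-\eta)),\quad\eta\text{ reduced}.$$
Here $\psi$ is viewed as a rational top form on $C_i$, and the $v_a$ as functions on $X_i$. We may take the $v_a$ linearly independent. They are then fiber coordinates on $X_i$ over a dense open subset of $C_i$.

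The operator $\kappa$ preserves $H^0(K(\eta))$ and takes $p$-th roots of residues. As it is bijective on $H^0(K)$, it is bijective on $H^0(K(\eta))$. Pulling back to $C^i$, we see that it acts on $\wedge^iH^0(K(\eta))$ by the exterior power of this bijection. So $\psi=\kappa(\psi')$ with $\psi'\in\wedge^iH^0(K(\eta))$, and
$$\psi\wedge dv_1\wedge\cdots\wedge dv_i=\kappa\big((v_1\cdots v_i)^{p-1}\,\psi'\wedge dv_1\wedge\cdots\wedge dv_i\big).$$
The form in parentheses is regular on $X_i$, which proves the lemma.
\end{proof}

\subsection{$F$-injectivity and $F$-purity}

\begin{thm}\label{Frobenius}
Suppose $\deg L\geq2g+2k+1$, and let $R$ be the homogeneous coordinate ring of $\Sigma_k$.
\begin{enumerate}[(a)]
\item $R$ is $F$-injective if and only if $C$ is ordinary. For $k\geq1$, the same holds for the variety $\Sigma_k$.
\item $R$ is $F$-pure if and only if $C$ is an ordinary elliptic curve.
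\end{enumerate}
\end{thm}
\begin{proof}
(a) We first describe $\kappa$ on the filtration of $\Omega_m$. Work \'etale locally near a reduced divisor, with coordinates $t_1,\dots,t_m$ on $C^m$ and the corresponding fiber coordinates $\lambda_1,\dots,\lambda_m$. Then $\omega_{X_m}(Z_m)$ is generated by $\bigwedge_a(dt_a\wedge d\lambda_a/\lambda_a)$, which corresponds up to sign to the generator $dt_1\otimes\cdots\otimes dt_m$ of $T_{m,K}$. The ideal $\cI_{i-1}$ is spanned by the monomials involving at least $i$ of the $\lambda_a$. The map to $\cT_{i-1}/\cT_i$ is given by the iterated residues in $m-i$ of these variables.

In terms of this generator, $\kappa$ takes the terms containing a monomial $\lambda^{\mathbf{n}}$ to terms containing $\lambda^{\mathbf{n}/p}$, and kills them if $p\nmid\mathbf{n}$. It also commutes with residues. Each rank locus is irreducible and dominates $C_m$, so this generic calculation suffices. It shows that $\kappa$ preserves the filtration of Proposition \ref{log cohomology}(b), and acts on $\bH_{i,K}\otimes\Gamma^{m-i}H^0(K)$ by $\kappa\otimes\kappa^{\otimes(m-i)}$.

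Suppose $C$ is ordinary. Then $\kappa^{\otimes j}$ is an $\mathfrak{S}_j$-equivariant bijection of $H^0(K)^{\otimes j}$, so it is bijective on $\Gamma^jH^0(K)$. By Lemma \ref{regular forms}, $\kappa$ is surjective on each graded piece, and hence on $\Omega_m$. Thus $R$ is $F$-injective.

Suppose $C$ is not ordinary, and localize at $\mathfrak{p}=I_{m-1}$. The graded pieces with $i<m-1$ disappear, so $(\Omega_m)_{\mathfrak{p}}$ has the nonzero quotient $(\bH_{m-1,K})_{\mathfrak{p}}\otimes H^0(K)$. The image of $\kappa$ on this quotient lies in the proper submodule $(\bH_{m-1,K})_{\mathfrak{p}}\otimes\kappa(H^0(K))$. So $R_{\mathfrak{p}}$ is not $F$-injective.

For $k\geq1$ the prime $\mathfrak{p}$ is not the vertex of the cone, and the punctured cone is locally a product of $\Sigma_k$ with $\mathbf{G}_m$. This gives the claim for $\Sigma_k$.

(b) If $g=1$, then $\Omega_m=H^0(X_m,\cO)=R$. So $R$ is Gorenstein, and the claim follows from (a).

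Let $g\geq2$, and suppose $R$ has a Frobenius splitting. By (\ref{open part}), it gives a section $\varphi$ of $\omega_{X_m}^{1-p}$ over $X_m\setminus Z_m$. Let $e$ be its order along the irreducible divisor $Z_m$, as a rational section of $\omega_{X_m}(Z_m)^{1-p}$. Then $\varphi$ defines a nonzero section of $T_{m,K}^{1-p}(-eZ_m)\vert_{Z_m}$. The curves $\nu_{m-1}(\{(\xi,\lambda)\}\times C)$ cover $Z_m$. By (\ref{addition}) and (\ref{ideal of Z}), this line bundle restricts on them to
$$K^{1-p}\otimes L(-2\xi)^{\otimes e}.$$
Since $\deg K^{1-p}<0<\deg L(-2\xi)$, we must have $e\geq1$. So $\varphi$ extends to a section of $\omega_{X_m}^{1-p}(-pZ_m)$. The corresponding map $F_*\cO_{X_m}\rightarrow\cO_{X_m}$ then has image in $\cO(-Z_m)$. This is impossible, since a splitting sends $1$ to $1$.
\end{proof}

\end{document}
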